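# Managing Competing Senders Robustly: When Competition Beats Quota Rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** A receiver commits to a mechanism and consults several senders. He knows neither their biases nor the experiments they can run. With one sender, Bergemann, Gan and Li showed that a quota rule minimizes worst-case regret. We determine when competition removes this regret. Suppose that, with probability at least $1-\eta$, the senders have the same experiments, assess each other's biases correctly, and disagree by at least $\theta$. Then min-max regret vanishes if and only if $\eta/\theta\to0$. If $\eta/\theta\to\infty$, the single-sender quota rule is asymptotically optimal for any number of senders. The positive result uses no transfers and holds in every equilibrium under every such common prior. The negative results hold even if the receiver knows the prior and selects the equilibrium. With two senders, finitely many experiments and arbitrary state-dependent preferences, min-max regret has exact order $\min\{1,\sqrt{\eta/\theta}\}$ for small $\theta$ in nondegenerate problems.

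**JEL:** D47, D82, D83

## 1 Introduction

### 1.1 Motivation

An expert who dislikes the decision that good evidence would induce can claim that she cannot produce it. Bergemann, Gan and Li (2023), henceforth BGL, find the best defense against one such expert when her bias and her capabilities are unknown. The receiver fixes the distribution of his actions in advance and uses the evidence only to decide when each action is taken. This *quota rule* makes the bias irrelevant. Its cost is that the quota cannot respond to the quality of the evidence.

The obvious remedy is a second opinion. A regulator can consult two laboratories, and a user can consult two AI systems. If both experts can run the same experiments, it seems that neither can hide them.

This argument has two gaps. First, experts with similar training tend to have similar biases, so they may all prefer to hide the same experiment. Second, an expert is rarely certain that her rival can do what she can, and even a remote doubt can spread through higher-order beliefs.

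We measure the first problem by the senders' *disagreement* $\theta$. We measure the second by the ex ante probability $\eta$ that their capabilities differ or that one misjudges another's bias. Beliefs are otherwise restricted only by a common prior. Theorem 1 shows that the ratio of these two numbers governs the value of competition.

* If $\eta$ is large relative to $\theta$, competition is almost worthless. There is a prior under which no equilibrium of any mechanism improves on the single-sender quota rule by more than a constant times $\theta/\eta$. This holds even when the senders are perfect substitutes with probability close to one.
* If $\eta$ is small relative to $\theta$, the receiver obtains almost the full value of the best available experiment, in every equilibrium. The biases may be arbitrarily large and nearly identical. He need not know the direction in which they differ.

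The mechanism behind the second statement is a collection of *races*. Two senders bid for a small adjustment of the decision, and only a sender who can supply a better experiment may bid. The receiver passes up that experiment only if the bids are low and almost tied. Near a tie, the adjustment is very sensitive to the bids. Concealment therefore requires the senders to stay where their small conflict of interest matters most.

Two further theorems relax the assumptions. Theorem 2 allows private biases and exclusive information. One mechanism then approximately attains, for every set of shared experiments, the optimal regret of a receiver who knew that set. Theorem 3 allows arbitrary state-dependent preferences and identifies the exact order of regret.

### 1.2 Related Work

The closest paper is BGL, whose payoff environment we use. Quotas as an incentive device appear earlier in Jackson and Sonnenschein (2007) and Frankel (2014). Gan and Li (2026) screen a single agent with a hidden choice set.

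Gentzkow and Kamenica (2017) study competing senders when the receiver cannot commit. Later work obtains informative outcomes in all equilibria when senders have zero-sum preferences (Ravindran and Cui, 2020), compete to be the only one heard (Gradwohl et al., 2022), or have utilities whose convex hull approximately contains the receiver's (Collina et al., 2025). Our senders may both be almost exactly opposed to the receiver. BGL also discuss a model of Luo and Gao in which a committed receiver faces many senders with known preferences and unrestricted experiments.

Bergemann, Koh and Morris (2026) study several agents with unknown preferences and capabilities. Their designer can assign rewards, and they leave robust full implementation for future work. We address that question for persuasion, without rewards.

The idea that small stakes can unravel a large common interest is due to Abreu and Matsushima (1992). Ben-Porath and Lipman (2012), Kartik and Tercieux (2012), and Banerjee, Chen and Sun (2021) study implementation with evidence when the agents have complete information. Our perturbations are those of Kajii and Morris (1997), which Pei and Strulovici (2021) apply to implementation with transfers and costly information. Our contribution relative to this literature is to determine how much incomplete information a given conflict of interest can withstand.

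We also borrow two techniques. Summing local incentive constraints, upward in a mechanism and downward in a type space, follows Brooks and Du (2021, 2024). Our worst-case priors are global games in the sense of Carlsson and van Damme (1993).

## 2 Model

### 2.1 Payoff Environment

There is a receiver (he) and there are $n\ge2$ senders (each she). The action set $A$ has $m\ge2$ elements. The state space $\Omega$ is finite, with a full-support prior $\rho$. The receiver's utility is $u:A\times\Omega\to[0,1]$. Sender $i$ has utility $u(a,\omega)+b_i(a)$, where the bias $b_i\in\mathbb R^A$ is unrestricted.

An experiment $\pi$ is a distribution over posteriors $\mu$ with mean $\rho$. Fix a least informative experiment $\underline\pi$. Let $\mathcal P$ be the family of compact sets of experiments that contain $\underline\pi$ and whose elements Blackwell dominate $\underline\pi$. Sender $i$ has a feasible set $\Pi_i\in\mathcal P$. Write
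$$u^*(\pi)=\mathbf E_\pi\max_a u(a,\mu),\qquad u^*(\Pi)=\max_{\pi\in\Pi}u^*(\pi).$$

A *plan* for $\Pi$ draws an experiment from $\Pi$, runs it, and chooses a possibly random action. Let $U$ be the receiver's expected payoff from the plan and $q\in\Delta A$ its distribution of actions. Put $\bar u(a)=u(a,\rho)$ and let $c$ be the uniform distribution on $A$. The plan's *gain* is $g=U-\bar u\cdot q$, and its *outcome* is
$$x=(g,\;q-c)\in Z:=\mathbb R\times\Big\{e\in\mathbb R^A:\sum_a e_a=0\Big\}.$$
We give the $m$-dimensional space $Z$ the Euclidean norm. The receiver's payoff $U(x)$ is affine in $x$. The set $X(\Pi)$ of outcomes of plans for $\Pi$ is compact and convex, contains $0$, and increases with $\Pi$. Any two outcomes are at distance at most $3$.

Sender $i$'s payoff is $g+(\bar u+b_i)\cdot q$. Up to a positive affine transformation, it equals $z_i\cdot x$ for a unique unit vector $z_i\in Z$. This vector has a positive first coordinate, and every such unit vector arises from some bias. The *disagreement* between senders $i$ and $j$ is $\|z_i-z_j\|$.

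### 2.2 Robustness and Regret

An *environment* consists of countable type sets and a common prior over type profiles, independent of $\omega$. Each type of sender $i$ has positive probability and determines $(\Pi_i,z_i)$.

A *mechanism* gives sender $i$ a message set that increases with $\Pi_i$. It maps messages measurably to a plan for $\bigcup_i\Pi_i$. Thus experiments can be hidden but not fabricated, and there are no transfers. Messages may include arbitrary reports about biases and beliefs.

Equilibrium means Bayes–Nash equilibrium in mixed strategies. A mechanism is *admissible* if it has an equilibrium in every environment. The *regret* of an equilibrium is
$$\mathbf E\Big[u^*\Big(\bigcup_i\Pi_i\Big)-U\Big].$$

**Definition 1 (Competitive Environments).** An environment is a $(\theta,\eta)$-*environment* if each type can be assigned an *assessment* of the profile $(z_1,\dots,z_n)$ so that the following event $G$ has probability at least $1-\eta$:

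1. $\Pi_1=\dots=\Pi_n$;
2. every sender's assessment is correct;
3. $\|z_i-z_j\|\ge\theta$ for some pair $i,j$.

The common feasible set and the biases may be random. We compare two values, in which the environment ranges over $(\theta,\eta)$-environments:
$$\overline R(\theta,\eta)=\inf_{\text{admissible mechanisms}}\ \sup_{\text{environments}}\ \sup_{\text{equilibria}}\ \text{regret},$$
$$\underline R(\theta,\eta)=\sup_{\text{environments}}\ \inf_{\text{mechanisms}}\ \inf_{\text{equilibria}}\ \text{regret}.$$
The first is the robust problem. In the second, the receiver knows the prior and selects the equilibrium. Clearly $\underline R\le\overline R$. We prove upper bounds for $\overline R$ and lower bounds for $\underline R$.

## 3 Managing Persuasion With Exclusive Information

Let $U(q,\Pi)$ be the highest payoff of a plan for $\Pi$ with action distribution $q$. For $F\in\mathcal P$, define
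$$R(q,F)=\sup_{F\subseteq\Pi\in\mathcal P}\big[u^*(\Pi)-U(q,\Pi)\big],\qquad R^*(F)=\min_q R(q,F).$$
This is the regret of the best quota when the experiments in $F$ are known to be available. In particular,
$$R^*:=R^*(\{\underline\pi\})=\min_q\max_{\pi\succeq\underline\pi}\big[u^*(\pi)-U(q,\pi)\big]$$
is the single-sender min-max regret of BGL. Let $q^*$ attain it. We assume $R^*>0$, since otherwise there is nothing to improve.

The receiver can guarantee $R^*$ with any number of senders. Each sender names an experiment. He picks a named experiment that maximizes $U(q^*,\cdot)$ and uses its best plan with distribution $q^*$. All senders then maximize $U$, so naming one's best experiment is weakly dominant. In any equilibrium, $U\ge\max_{\pi\in\Pi_i}U(q^*,\pi)$ almost surely, or sender $i$ would gain by switching to that strategy. Hence
$$\overline R(\theta,\eta)\le R^*.\tag{1}$$

The next lemma is a dual form of BGL's lower bound. It is proved in the Appendix.

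**Lemma 1 (Least Favorable Biases).** *Fix $F\in\mathcal P$ and $\zeta>0$. There is a finitely supported distribution over labels $(\Pi,\bar z)$, where $F\subseteq\Pi\in\mathcal P$ and $\bar z\in Z$ is a unit vector with first coordinate zero, with the following property. Let $x^0$ be any outcome and $\delta\ge0$. If each label is assigned $x\in X(\Pi)$ with $\bar z\cdot(x-x^0)\ge-\delta$, then*
$$\mathbf E[u^*(\Pi)-U(x)]\ge R^*(F)-\zeta-\delta\sqrt m/2 .$$

**Proposition 1 (Exclusive Information).** *For every $F\in\mathcal P$ and $\varepsilon>0$, there is an environment in which every sender always has $F$, always $\|z_1-z_2\|\ge1$, and every equilibrium of every mechanism has regret at least $R^*(F)-\varepsilon$.*

*Proof.* Senders $2,\dots,n$ each have a single type, with set $F$ and preference $(1,0)$. With probability $1-\zeta$, sender 1 draws a label from Lemma 1. She then has the set $\Pi$ and a preference $z_1$ within $\zeta$ of $\bar z$. Otherwise she has type $0$, with set $F$ and a preference at distance at least $1$ from $(1,0)$.

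Let $x^0$ be the equilibrium outcome at type $0$. Every labeled type can imitate type $0$. Her outcome $x$ therefore satisfies $z_1\cdot(x-x^0)\ge0$, so $\bar z\cdot(x-x^0)\ge-3\zeta$. Apply Lemma 1 and take $\zeta$ small. ∎

## 4 Regret Minimizing Mechanisms

We first show that shared information can be as hard to elicit as exclusive information. We then construct the race mechanism and combine the two bounds.

### 4.1 When the Quota Rule Remains Optimal

We build type spaces from real signals. Fix $\tau\in\mathbb R$ and let $D=\{s\in\mathbb R^n:\max_i s_i>\tau\}$. Let $f$ be a probability density on $D$ with integrable weak partial derivatives, under which each event $s_i\le\tau$ has positive probability. Draw $s$ from $f$ and, independently, a label from a finite set. Given a mesh $h>0$, sender $i$ has type
$$0\quad\text{if }s_i\le\tau,\qquad\big(\text{label},\lceil(s_i-\tau)/h\rceil\big)\quad\text{if }s_i>\tau .$$
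Type $0$ has the set $\{\underline\pi\}$. For her other types, the set and the preference $z_i$ depend only on the label.

Fix a mechanism, an equilibrium and a label. For $s\in\mathbb R^n$, let $x(s)$ be the expected outcome when the corresponding types play their strategies. Outside $D$ it equals a constant $x^0\in X(\{\underline\pi\})$, which does not depend on the label.

**Lemma 2 (Local Imitation).** *For each label and each sender $i$,*
$$\int_D z_i\cdot\big(x(s)-x^0\big)\,\partial_i f(s)\,ds\le o(1)\quad\text{as }h\to0,$$
*uniformly over mechanisms and equilibria.*

*Proof.* Put $\phi(s)=z_i\cdot(x(s)-x^0)$. Let each type of sender $i$ with this label imitate the type one step below, the lowest imitating type $0$. This is feasible and replaces $x(s)$ by $x(s-he_i)$. The function $\phi$ vanishes outside $D$, and $D+he_i\subseteq D$. The equilibrium condition and a change of variables therefore give
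$$0\ge\int_D[\phi(s-he_i)-\phi(s)]f(s)\,ds=\int_D\phi(s)\,[f(s+he_i)-f(s)]\,ds .$$
Divide by $h$. The difference quotient converges to $\partial_if$ in $L^1(D)$, and $|\phi|\le3$. ∎

Suppose now that the signals are noisy observations of a common level. No single sender can conceal the evidence. But when preferences agree, the imitation constraints add up to the constraint of one agent who can lower all signals together, and that agent can conceal it. Disagreement perturbs this sum by at most a constant times $\theta$ divided by the size of the noise.

**Proposition 2 (Shared Information).** *Let $\theta\in[0,1]$, $\eta\in(0,1]$ and $\varepsilon>0$. There is a $(\theta,\eta)$-environment in which every equilibrium of every mechanism has regret at least*
$$R^*-10\sqrt m\,\theta/\eta-\varepsilon .$$

*Proof.* Take the labels of Lemma 1 for $F=\{\underline\pi\}$ and a small $\zeta$. Under label $(\Pi,\bar z)$, every sender has the set $\Pi$. Choose preferences on the quarter circle from $\bar z$ to $(1,0)$. All senders except sender 2 have the same preference, within $\zeta$ of $\bar z$. Sender 2's preference is at distance $\theta$ from theirs. Then
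$$\sum_i\|z_i-\bar z\|\le\theta+n\zeta .$$
Every labeled type takes this profile as her assessment. Type $0$ has an arbitrary preference and assessment.

Let $w=\eta/2$, and let $\chi$ be the symmetric triangular density on $[-w,w]$. Let $\epsilon_1,\dots,\epsilon_n$ be independent with density $\chi$. Set $\tau=0$ and
$$f(s)=\frac1K\int_{\mathbb R}e^{-t}\prod_i\chi(s_i-t)\,dt,\qquad K=\mathbf E\,e^{\max_i\epsilon_i}\in[1,e^w].$$
This is a probability density on $D$. All signals are positive with probability $\mathbf E\,e^{\min_i\epsilon_i}/K\ge e^{-2w}\ge1-\eta$. We thus have a $(\theta,\eta)$-environment.

Raising all signals by $t$ multiplies $f$ by $e^{-t}$, so $\sum_i\partial_if=-f$. Only levels $t>-w$ contribute on $D$, so
$$\int_D|\partial_if|\le e^w\int|\chi'|=\frac{2e^w}{w}\le\frac{20}{3\eta}.$$
For each label, Lemma 2 now gives
$$-\int_D\bar z\cdot(x-x^0)f=\sum_i\int_D\bar z\cdot(x-x^0)\,\partial_if\le\sum_i3\|\bar z-z_i\|\int_D|\partial_if|+o(1)\le\frac{20(\theta+n\zeta)}{\eta}+o(1).$$
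Apply Lemma 1 to the outcomes $\int_Dx f$, and take $\zeta$ and $h$ small. ∎

With $\theta=0$, Proposition 2 and (1) give an exact result.

**Corollary 1 (Optimality of Quota Rules With Many Senders).** *If the senders' biases may coincide, the quota rule $q^*$ is optimal for every $n$ and every $\eta>0$. That is, $\underline R(0,\eta)=\overline R(0,\eta)=R^*$.*

### 4.2 The Race Mechanism

Fix a list of outcomes $x^0,\dots,x^N$ in weakly increasing order of $U$. In this list, $x^0$ is the outcome of a prior-optimal action, so it is always feasible. Let $l(\Pi)$ be the largest index with $x^l\in X(\Pi)$. Fix also a finite set $\mathcal D=-\mathcal D$ of *prizes*, with $|z\cdot d|\le1$ for every preference $z$ and every $d\in\mathcal D$. Let $\varepsilon\in(0,1)$ and $W\in(0,1/3]$.

**Definition 2 (Race Mechanism).** There is one race $(k,l,i,j,d)$ for each pair of indices $k<l$, each ordered pair of senders $i\ne j$, and each $d\in\mathcal D$. Let $M$ be the number of races. All bids are simultaneous.

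In race $(k,l,i,j,d)$, senders $i$ and $j$ bid $\beta_i,\beta_j\in[0,2]$. To make a positive bid, a sender must exhibit experiments that make $x^l$, $d$ and $-d$ feasible. Define
$$\xi=\frac{\beta_i-\beta_j}{W},\qquad y=\big(\max\{0,\,1-\beta_i-\beta_j-\xi^2\}\big)^2,\qquad T(\xi)=\frac{\xi}{1+|\xi|}.$$

* With probability $\varepsilon$, the receiver draws a race uniformly and implements its outcome $T(\xi)\,d$.
* With probability $1-\varepsilon$, he climbs the list. He starts at index $0$ and considers $l=1,\dots,N$ in turn. If he is at $k$, he stays there with probability equal to the product of $y$ over all races with indices $(k,l)$. Otherwise he moves to $l$. He implements the outcome at which he ends.

If $N=0$, he simply implements $x^0$.

Zero bids give $y=1$ and $T=0$, so every outcome is feasible. Payoffs depend only on the bids, which lie in compact boxes, and are continuously differentiable in them. The Fan–Glicksberg fixed point theorem, applied to the product over types of the mixed strategy sets, shows that the mechanism is admissible.

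Call $(\lambda_i,\lambda_j)\in[0,1]^2$ *weights* if $\max\{\lambda_i,\lambda_j\}=1$. Call a profile $(\Pi,z_1,\dots,z_n)$ *$\sigma$-separated* if $l(\Pi)=0$ or some pair $i\ne j$ has the following property: for all weights, there is $d\in\mathcal D$ with $\pm d\in X(\Pi)$ and
$$(\lambda_iz_i-\lambda_jz_j)\cdot d\ge\sigma.\tag{2}$$

**Proposition 3 (Races Elicit Shared Experiments).** *Let $\sigma>0$. Suppose that on an event $G$ of probability at least $1-\eta$, the senders have a common set $\Pi$, their assessments are correct, and the profile is $\sigma$-separated. In every equilibrium, the probability that $G$ occurs and the climb ends below $l(\Pi)$ is at most*
$$\frac{164\,nNM\,(\eta+W)}{\varepsilon\sigma}.$$

The proof lets each of two senders raise her bid slightly and adds their incentive constraints. Each sender's effect on $y$ is of order $1/W$. With suitable weights, these large effects cancel. The effects on the prize do not cancel, because the senders disagree. They add up to order $\sigma/W$ whenever $y>0$. Only the exceptional event, which contributes order $\eta/W$, can offset them.

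*Proof.* Put $\kappa=\varepsilon/M$ and fix $k<N$. Consider a $\sigma$-separated profile with $l=l(\Pi)>k$. Fix a pair $i,j$ as in the definition, and put $\alpha_h=z_h\cdot(x^k-x^l)$ for $h\in\{i,j\}$. We distinguish two cases.

* *Case 1:* $\min\{\alpha_i,\alpha_j\}\le0$. Separation is symmetric in $i$ and $j$, so we may assume $\alpha_i\le0$. Take the weights $(1,0)$.
* *Case 2:* $\alpha_i,\alpha_j>0$. Take the weights with $\lambda_i\alpha_i=\lambda_j\alpha_j=:\alpha$. Then $0<\alpha\le3$.

In either case, choose $d$ satisfying (2), and call $(k,l,i,j,d)$ the *designated race* of the profile.

Each type computes the designated race from her own feasible set and her own assessment. A type who finds no such race, or is not one of its two bidders, does not deviate below. All the deviations are therefore feasible. On $G$, all senders compute the same race, case and weights.

On $G$, nobody can make a positive bid in a race leading to an index above $l$. As a function of the two bids in the designated race, sender $h$'s payoff is therefore
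$$\text{constant}+S\alpha_h\,y+\kappa\,T(\xi)\,z_h\cdot d.\tag{3}$$
Here $S\in[0,1]$ depends only on the bids in other races and is the same for both senders.

*Deviation in Case 1.* Let sender $i$ raise her bid in the designated race to $2$. This makes $y=0$ and weakly raises $T$. On $G$, neither variable term of (3) falls. If $y>0$ before the deviation, then $|\xi|<1$ and $\beta_j<1$. In that event $T$ rises from at most $1/2$ to at least $T(3)=3/4$, and she gains at least $\kappa\sigma/4$.

Outside $G$, each sender loses at most $3$. Adding the senders' ex ante incentive constraints gives
$$\frac{\kappa\sigma}4\Pr(G,\ \text{Case 1},\ y>0)\le3n\eta.\tag{4}$$

*Deviation in Case 2.* For $h\in\{i,j\}$, let sender $h$ unilaterally replace $\beta_h$ by $\beta_h+t\lambda_h(2-\beta_h)$, where $t\in[0,1]$. On $G$, the two payoff derivatives at $t=0$ add up to
$$S\alpha\big[(2-\beta_i)\partial_iy+(2-\beta_j)\partial_jy\big]+\frac{\kappa T'(\xi)}W\big[(2-\beta_i)\lambda_iz_i-(2-\beta_j)\lambda_jz_j\big]\cdot d.\tag{5}$$
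The first bracket equals $2\sqrt y\,(\beta_i+\beta_j-4+2\xi^2)$, which is at least $-8$. The first term of (5) is thus at least $-24$. The second term equals
$$\frac{\kappa T'(\xi)}W(2-\beta_i)(\lambda_iz_i-\lambda_jz_j)\cdot d-\kappa\,\xi T'(\xi)\,\lambda_jz_j\cdot d .$$
We have $T'(\xi)=(1+|\xi|)^{-2}$ and $|\xi|T'(\xi)\le1/4$. If $y>0$, then $T'(\xi)\ge1/4$ and $2-\beta_i\ge1$. By (2), the sum (5) is at least
$$\frac{\kappa\sigma}{4W}\mathbf 1\{y>0\}-25 .$$

Outside $G$, we use a cruder bound. Payoffs are affine in $y$ with slope at most $3$ in absolute value, and $|\partial_hy|\le6/W$. The prize term has derivative at most $1/W$ in absolute value. Each sender's derivative in $t$ is therefore at least $-38/W$.

All derivatives are bounded, so we may differentiate under the expectation. In equilibrium, each sender's expected derivative is nonpositive. Adding and multiplying by $W$ gives
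$$\frac{\kappa\sigma}4\Pr(G,\ \text{Case 2},\ y>0)\le38n\eta+25W.\tag{6}$$

By (4) and (6), the probability that $G$ occurs and the designated race for $k$ has $y>0$ is at most $164n(\eta+W)/(\kappa\sigma)$. If the climb ends at $k<l(\Pi)$, the receiver stayed at $k$ when he considered $l(\Pi)$. This requires $y>0$ in the designated race for $k$. Sum over the $N$ values of $k$. ∎

### 4.3 The Threshold

One finite list serves all feasible sets. The following lemma is proved in the Appendix.

**Lemma 3 (A Universal List).** *Let $\varepsilon\in(0,1)$ and $r=\varepsilon/(2m)$.*

1. *If $X(\Pi)$ contains an outcome with gain at least $\varepsilon$, then it contains the ball of radius $r$ around $0$.*
2. *There is a list with $N\le(3m/\varepsilon)^m$ in which $x^1,\dots,x^N$ have gain at least $\varepsilon$, and $U(x^{l(\Pi)})\ge u^*(\Pi)-2\varepsilon$ for every $\Pi\in\mathcal P$.*

**Theorem 1 (Competition Versus Quotas).** *There is a constant $C$, depending only on $m$ and $n$, such that for all $\theta,\eta\in(0,1]$,*
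$$\overline R(\theta,\eta)\le\min\Big\{R^*,\ C\,(\eta/\theta)^{1/(3m+3)}\Big\},$$
$$\underline R(\theta,\eta)\ge\max\Big\{R^*-10\sqrt m\,\frac\theta\eta,\ \ \frac{R^*}2\min\Big\{1,\frac{R^*}{20\sqrt m}\,\frac\eta\theta\Big\}\Big\}.$$
*Hence, along any sequence of parameters, each of $\underline R$ and $\overline R$ tends to zero if and only if $\eta/\theta\to0$. Both tend to the quota regret $R^*$ if $\eta/\theta\to\infty$.*

*Proof.* For the upper bound, by (1) we may assume $\eta<\theta$. Use the list of Lemma 3. Let $\mathcal D$ consist of the vectors $\pm re$, where $e$ ranges over an orthonormal basis of $Z$. By Lemma 3, all prizes are feasible whenever $l(\Pi)\ge1$.

Suppose $\|z_i-z_j\|\ge\theta$ and $\lambda\in[0,1]$. Then
$$\|z_i-\lambda z_j\|\ge\max\{1-\lambda,\ \theta-(1-\lambda)\}\ge\theta/2,$$
and likewise with $i$ and $j$ exchanged. On the event $G$ of Definition 1, the profile is therefore $\sigma$-separated with $\sigma=r\theta/(2\sqrt m)$.

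We have $M\le2mn^2N^2$. Take $W=\min\{\eta,1/3\}$. Since $u\in[0,1]$, Proposition 3 bounds the regret of every equilibrium by
$$2\varepsilon+\varepsilon+\eta+C'\varepsilon^{-(3m+2)}\,\eta/\theta,$$
where $C'$ depends only on $m$ and $n$. The four terms come from the list, the prizes, the exceptional event and an incomplete climb. Choose $\varepsilon=(\eta/\theta)^{1/(3m+3)}$.

The first lower bound is Proposition 2. For the second, put $\eta'=20\sqrt m\,\theta/R^*$. If $\eta\ge\eta'$, the first bound already gives $R^*/2$.

Otherwise, let a public lottery choose between a difficult environment and a complete-information environment in which $G$ is certain. An equilibrium restricts to an equilibrium on each component, and regret is nonnegative. If $\eta<\eta'\le1$, use the environment of Proposition 2 for $(\theta,\eta')$ with probability $\eta/\eta'$. If $\eta'>1$, use the environment of Proposition 1 for $F=\{\underline\pi\}$ with probability $\eta$. Both mixtures are $(\theta,\eta)$-environments, and both give $\underline R\ge(R^*/2)(\eta/\eta')$. ∎

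## 5 Private Biases and Exclusive Information

Theorem 1 assumes that the senders usually know each other's biases and have equal capabilities. We now drop both assumptions, taking $n=2$. The senders merely share some set $F$ of experiments, which the receiver does not know.

By Proposition 1, even a receiver who knew $F$ could not guarantee less regret than $R^*(F)$. Competition allows him to approach this bound without that knowledge.

**Theorem 2 (Optimal Quotas for Unknown Shared Information).** *For all $\varepsilon,\theta\in(0,1)$, there are an admissible mechanism and a constant $K$ with the following property. Let $F\in\mathcal P$, and consider any environment with*
$$\Pr\big(F\subseteq\Pi_1\cap\Pi_2\ \text{ and }\ \|z_1-z_2\|\ge\theta\big)\ge1-\eta .$$
*Every equilibrium has regret at most $R^*(F)+3\varepsilon+K\eta$.*

In this mechanism, senders bid for quotas whose worst-case regret they can certify. A higher bid earns a larger share of a small amount of discretion. Competition thus selects a quota suited to the shared information, and the quota then elicits the exclusive information. The sharing rule is a Tullock (1980) contest, related to the proportional auction of Brooks and Du (2021). The proof is in the Appendix.

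## 6 Arbitrary State-Dependent Utilities

Now let two senders have arbitrary utilities $v_i:A\times\Omega\to[0,1]$. With one such sender, BGL (Theorem 3) show that min-max regret is the entire value of information beyond $\underline\pi$.

Suppose that all feasible sets lie in a known finite set $\mathcal E$ of experiments, each with finitely many posteriors. The outcome of a plan is now the array $x(a,\omega)=\Pr(a\mid\omega)-1/m$. Up to a constant, sender $i$'s payoff is
$$z_i\cdot x=\sum_{a,\omega}\rho(\omega)v_i(a,\omega)x(a,\omega).$$
Lemma 2 and Proposition 3 remain valid. Their proofs use only that the sets $X(\Pi)$ are convex, increasing and contain $0$, and that payoffs are linear with range at most $3$.

Disagreement is useful only if it concerns feasible outcomes. We therefore replace condition 3 of Definition 1 by
$$\min_{\text{weights}}\ \max_{x\in X(\Pi_1)}\big|(\lambda_1z_1-\lambda_2z_2)\cdot x\big|\ge\theta .$$

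**Theorem 3 (The Square-Root Law).** *Suppose some $\pi\in\mathcal E$ dominates $\underline\pi$, satisfies $u^*(\pi)>u^*(\underline\pi)$, and has a unique optimal action at each posterior. There are $c_0,C_0,\theta_0>0$ such that, for all $\theta\in(0,\theta_0]$ and $\eta\in(0,1]$,*
$$c_0\min\{1,\sqrt{\eta/\theta}\}\le\underline R(\theta,\eta)\le\overline R(\theta,\eta)\le C_0\min\{1,\sqrt{\eta/\theta}\}.$$

Prizes of size $\varepsilon$ cost the receiver order $\varepsilon$, and they leave a concealment probability of order $\eta/(\varepsilon\theta)$. The theorem shows that no mechanism improves on the order of this trade-off. The lower bound holds even when the receiver knows both utility functions. The proof is in the Appendix.

## 7 Conclusion

Whether a second opinion is worth having depends on the senders' disagreement relative to their uncertainty about each other. When disagreement dominates, the receiver can obtain almost the full value of their common capabilities without transfers. When uncertainty dominates, he can do little better than fix a quota.

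Three limitations remain. Theorem 1 locates the threshold, but its two bounds vanish at different rates. The constant in Theorem 2 grows exponentially in $1/\theta^2$, and we have not determined the sharp threshold when biases are private. Finally, our guarantees cover every equilibrium, but not binding agreements among the senders.

## Appendix: Proofs of Auxiliary Results and Extensions

### Proof of Lemma 1

For $p\in\mathbb R^A$, let
$$H(p,\Pi)=\max_q\,[U(q,\Pi)-p\cdot q]=\max_{\pi\in\Pi}\mathbf E_\pi\max_a\,[u(a,\mu)-p_a].$$
The function $U(\cdot,\Pi)$ is concave and upper semicontinuous. Conjugate duality gives $U(q,\Pi)=\inf_p[H(p,\Pi)+p\cdot q]$.

We may restrict $p$ to $[0,1]^A$. Adding a constant to $p$ does not change the expression, so assume $\min_ap_a=0$. Since $u\in[0,1]$, truncating $p$ at $1$ leaves $H$ unchanged and weakly lowers $p\cdot q$.

Thus $R^*(F)=\min_q\sup_{(\Pi,p)}\varphi_{\Pi,p}(q)$, where
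$$\varphi_{\Pi,p}(q)=u^*(\Pi)-H(p,\Pi)-p\cdot q .$$
By compactness of $\Delta A$, finitely many of these affine functions have a maximum above $R^*(F)-\zeta$ everywhere. The minimax theorem gives a distribution over them with $\mathbf E\,\varphi_{\Pi,p}(q)\ge R^*(F)-\zeta$ for every $q$.

Let $p^\circ$ be $p$ minus its average coordinate, so that $\|p^\circ\|\le\sqrt m/2$. Put $\bar z=(0,-p^\circ/\|p^\circ\|)$. If $p^\circ=0$, take any unit vector with first coordinate zero. If $x$ and $x^0$ have action distributions $q$ and $q^0$, then
$$u^*(\Pi)-U(x)\ge\varphi_{\Pi,p}(q)=\varphi_{\Pi,p}(q^0)+\|p^\circ\|\,\bar z\cdot(x-x^0).$$
Take expectations. ∎

### Proof of Lemma 3

*Part 1.* Take a plan with gain $g\ge\varepsilon$ and action distribution $q$. Let $\delta$ denote its mixed action, as a function of the experiment drawn and its result. Let $|t|\le1/(2m)$, and let $e\in\mathbb R^A$ satisfy $\sum_ae_a=0$ and $\|e\|\le1/(2m)$. Then $c+e+t(\delta-q)$ is always a probability vector. It defines a plan with outcome $(tg,e)$. These outcomes cover the ball.

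*Part 2.* Put $L=\lceil m/\varepsilon\rceil$. After $x^0$, list in order of payoff all outcomes $(g,q-c)$ such that $g$ is a positive multiple of $\varepsilon$, $Lq$ is integral, and the payoff is at least $U(x^0)$. There are at most $\varepsilon^{-1}(L+1)^{m-1}\le(3m/\varepsilon)^m$ of them.

Let an optimal plan for $\Pi$ have gain $\hat g$ and distribution $\hat q$. Its payoff is at least $\max_a\bar u(a)$, so $\hat g\ge0$. Round each coordinate of $(1-\varepsilon)\hat q$ up to a multiple of $1/L$. The sum is at most $1-\varepsilon+m/L\le1$. Hence there is $q'\in\Delta A$ such that $q=(1-\varepsilon)\hat q+\varepsilon q'$ has $Lq$ integral.

Mixing the optimal plan with the state-independent plan $q'$ yields the distribution $q$ and loses at most $\varepsilon$. Mixing further with the state-independent plan $q$ rounds the gain down to a multiple of $\varepsilon$ and loses at most another $\varepsilon$. The resulting outcome is either on the list or no better than $x^0$. ∎

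### Proof of Theorem 2

*Claims.* A set $E\in\mathcal P$ *certifies* the claim $(q,\ell)$ if $R(q,E)\le\ell$. Every larger set then certifies it too. The *default claim* $(q^*,R^*)$ is certified by every set.

A plan with distribution $q$ can be turned into one with distribution $q'$ by changing the action with probability $\|q-q'\|_1/2$. So $R(\cdot,E)$ is Lipschitz, uniformly in $E$. There is therefore a finite grid of claims such that every $F$ certifies one with $\ell\le R^*(F)+\varepsilon$.

Keep only the grid claims with $\ell\le R^*-\varepsilon$, and let $M$ be their number. Every $F$ certifies either a kept claim or the default claim with $\ell\le R^*(F)+2\varepsilon$. If $M=0$, the quota mechanism of Section 3 proves the theorem, so assume $M\ge1$.

Suppose $E$ certifies a kept claim $(q,\ell)$, and let $\bar g$ be the largest gain in $X(E)$. Choose $\pi$ with $u^*(\pi)-U(q,\pi)\ge R^*$. In a plan for $E\cup\{\pi\}$, replace the part that uses $E$ by a state-independent plan with the same action distribution. This shows that $U(q,E\cup\{\pi\})\le U(q,\pi)+\bar g$. Hence $\ell\ge R^*-\bar g$, and so $\bar g\ge\varepsilon$. By Lemma 3, $X(E)$ contains the ball of radius $r=\varepsilon/(2m)$.

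*The mechanism.* Put $\kappa=\varepsilon r/M$, and define $B$ by $\log(1+B)=24/(\kappa\theta^2)$. Sender $i$ discloses a set $E_i\in\mathcal P$ with $E_i\subseteq\Pi_i$. She also submits a request $w_i$ in the unit ball of $Z$, and a bid $\beta_i\in[0,B]$ for each kept claim. A positive bid requires that $E_i$ certify the claim. For a given claim, write $b=\beta_1+\beta_2$.

With probability $\varepsilon$, the receiver draws a kept claim uniformly and implements
$$r\,\frac{\beta_1w_1+\beta_2w_2}{1+b},$$
which is feasible by the preceding argument. Otherwise he activates each kept claim independently with probability
$$\min\{1,\ \log(1+b)/\log(1+B)\}.$$
The default claim is always active. He selects the active claim $(q,\ell)$ with the smallest $\ell$, breaking ties in a fixed order. He then uses the best plan for $E_1\cup E_2$ with distribution $q$.

*Disclosure.* Enlarging $E_i$ to $\Pi_i$, with bids and requests fixed, leaves the selected quota unchanged and weakly raises $U$. It therefore weakly benefits sender $i$. The game restricted to full disclosure is compact and continuous, and its equilibria are equilibria of the whole game. So the mechanism is admissible.

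In any equilibrium this enlargement must yield no gain. Thus, almost surely, the selected claim satisfies
$$U(q,E_1\cup E_2)=U(q,\Pi_i\cup E_j)\ge u^*(\Pi_i)-\ell\qquad\text{for }\{i,j\}=\{1,2\}.$$
The inequality holds because $\Pi_i\cup E_j$ contains a set that certifies the claim. Regret in this branch is therefore at most the selected $\ell$.

*Bids.* If sender $i$ has a positive bid, her unique optimal request is $w_i=z_i$. Otherwise her request is irrelevant. We may therefore assume $w_i=z_i$.

If the default claim has $\ell\le R^*(F)+2\varepsilon$, we are done. Otherwise, fix a kept claim certified by $F$ with $\ell\le R^*(F)+2\varepsilon$. Let each sender with $F\subseteq\Pi_i$ disclose $\Pi_i$ and raise her bid on this claim to $\min\{B,\beta_i+t\}$. When $\beta_i<B$, the right derivative of her payoff at $t=0$ is at least
$$\kappa\,\frac{1+\beta_j(1-z_1\cdot z_2)}{(1+b)^2}-\frac{3\cdot\mathbf 1\{b<B\}}{(1+b)\log(1+B)} .$$

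Let $G$ be the event in the theorem. On $G$ we have $1-z_1\cdot z_2\ge\theta^2/2$. On $G\cap\{b<B\}$ both senders deviate, and their derivatives add up to at least
$$\frac{\kappa\theta^2}{2(1+b)}-\frac{\kappa\theta^2}{4(1+b)}\ge\frac{\kappa\theta^2}{4(1+B)} .$$
The sum is nonnegative when $b\ge B$, and it is always at least $-\kappa\theta^2/4$. Its expectation is nonpositive in equilibrium. Hence $\Pr(G,\ b<B)\le(1+B)\eta$.

When $b\ge B$, the claim is active for sure. Regret is therefore at most $R^*(F)+3\varepsilon+(2+B)\eta$. ∎

### Proof of Theorem 3

*Upper bound.* Each $X(\Pi)$ is the convex hull of the finitely many outcomes of deterministic plans for $\Pi$. List all outcomes of deterministic plans for $\mathcal E$ whose payoff is at least that of the prior-optimal action. Then $U(x^{l(\Pi)})=u^*(\Pi)$.

Let $\mathcal D$ consist of $\pm x/m$ for all outcomes $x$ of deterministic plans. If a plan $\delta$ has outcome $x$, then $c\pm(\delta-c)/m$ are plans with outcomes $\pm x/m$. Disagreement of at least $\theta$ thus implies $(\theta/m)$-separation.

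With $W=\min\{\eta,1/3\}$, Proposition 3 bounds regret by $\varepsilon+\eta+C'\eta/(\varepsilon\theta)$. For $\eta<\theta$, take $\varepsilon=\sqrt{\eta/\theta}$. For $\eta\ge\theta$, regret is at most $1$.

*Lower bound: preferences.* Let $V=u^*(\pi)-u^*(\underline\pi)>0$ and $\Pi=\{\underline\pi,\pi\}$. Every outcome in $X(\Pi)$ comes from a plan that uses only $\pi$. Let $x^*$ be the optimal outcome. Let $\Delta>0$ be the smallest payoff gap between the optimal action and another action at a posterior of $\pi$.

The span of $X(\Pi)$ has dimension at least two, since it contains the state-independent outcomes and the state-dependent outcome $x^*$. Choose $\nu:A\times\Omega\to[0,1]$ such that $u$ and $\nu$ define linearly independent functionals on this span. For $t\in(0,1]$, give all types the utilities
$$v_1=\frac{1-u}2,\qquad v_2=\frac{1-u+t\nu}2 .$$
By equivalence of norms on a two-dimensional space, there is $c_1>0$ such that, for all weights,
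$$\max_{x\in X(\Pi)}|(\lambda_1z_1-\lambda_2z_2)\cdot x|\ge c_1\big(|\lambda_1-\lambda_2|+\lambda_2t\big)\ge c_1t .$$
Set $t=\theta/c_1$ and $\kappa=t/\Delta$. Choose $\theta_0$ so that $t\le1$ and $\kappa\le1/4$.

For $x\in X(\Pi)$, put $Y_i=2z_i\cdot(x-x^*)$. Then $Y_1=u^*(\pi)-U(x)$ is the receiver's regret. A plan with this regret takes a suboptimal action with probability at most $Y_1/\Delta$. Hence
$$Y_1\ge0,\qquad|Y_2-Y_1|\le\kappa Y_1.\tag{7}$$

*Lower bound: types.* Let $\chi$ equal $1$ on $[1-\kappa,1+\kappa]$, vanish outside $[1-2\kappa,1+2\kappa]$, and be linear in between. Define
$$f_0(s)=e^{-s_1}\chi(s_2/s_1)\quad\text{for }s_1>0,$$
and $f_0=0$ elsewhere. Its total mass is $3\kappa$, and its normalized first marginal has density $s_1e^{-s_1}$.

Use the construction of Section 4.1 with a single label, under which both senders have $\Pi$. Take $\tau=\min\{1,\sqrt{\eta/(10\kappa)}\}$, and let $f$ be proportional to $f_0$ on $D$. On $D$ the function $f_0$ is locally Lipschitz, with an integrable gradient.

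The senders' sets differ only if exactly one signal exceeds $\tau$. This requires $\tau/(1+2\kappa)\le s_1\le\tau/(1-2\kappa)$. Before conditioning on $D$, that event has probability at most
$$\frac{\tau^2}2\big[(1-2\kappa)^{-2}-(1+2\kappa)^{-2}\big]=\frac{4\kappa\tau^2}{(1-4\kappa^2)^2}\le\frac{64}9\kappa\tau^2 .$$
The set $D$ has probability at least $\Pr(s_1>1)=2/e$. The conditional probability is therefore at most $10\kappa\tau^2\le\eta$, so this is a $(\theta,\eta)$-environment.

*Lower bound: regret.* For any vector $Y$ satisfying (7), almost everywhere on $s_1>0$,
$$Y\cdot\nabla f_0=-Y_1f_0+\frac{e^{-s_1}}{s_1}\,\chi'\Big(\frac{s_2}{s_1}\Big)\Big(Y_2-\frac{s_2}{s_1}Y_1\Big)\ge-Y_1f_0 .$$
Indeed, where $\chi'<0$ we have $s_2/s_1>1+\kappa$, and where $\chi'>0$ we have $s_2/s_1<1-\kappa$.

Fix any mechanism and equilibrium. Let $Y(s)$ and $Y^0$ correspond to the outcomes $x(s)$ and $x^0$ of Section 4.1. Since $x^0\in X(\{\underline\pi\})$, we have $Y^0_1\ge V$, and (7) gives $Y^0_2\ge0$. Adding the two inequalities of Lemma 2 yields
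$$-\int_DY_1f_0\le\int_DY\cdot\nabla f_0\le Y^0\cdot\int_D\nabla f_0+o(1).$$
Integrating along coordinate lines,
$$\int_D\partial_1f_0=-\int_{-\infty}^\tau f_0(\tau,s_2)\,ds_2\le-\kappa\tau e^{-\tau},\qquad\int_D\partial_2f_0=-\int_{-\infty}^\tau f_0(s_1,\tau)\,ds_1\le0 .$$
Therefore $\int_DY_1f_0\ge V\kappa\tau e^{-\tau}-o(1)$.

On $D$ some sender has $\pi$, so expected regret is $\int_DY_1f_0\big/\int_Df_0$. The denominator is at most $3\kappa$. For a small enough mesh $h$, every equilibrium of every mechanism thus has regret at least $V\tau/9$. Since $\kappa=\theta/(c_1\Delta)$, this is the required bound. ∎
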